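# Bend-minimum ortho-radial drawings of subcubic graphs in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ortho-radial drawing is an orthogonal drawing on a cylinder. Minimizing its bends is NP-hard for graphs of maximum degree 4. We show that the problem is solvable in polynomial time for maximum degree 3, both with a fixed embedding and over all embeddings. For an embedded graph with k vertices of degree 4 we obtain at most OPT + 6k bends in polynomial time, and an additive error of O(k^{1−ε}) is impossible unless P = NP. The algorithms rest on an explicit characterization of the embedded graphs of maximum degree 3 that can be drawn without bends.

## 1. Introduction

An *ortho-radial drawing* is a crossing-free drawing on the cylinder S¹ × ℝ whose edges are chains of horizontal and vertical segments. Equivalently, the edges follow concentric circles and spokes. We allow real coordinates, since replacing them by their ranks gives a grid drawing.

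All graphs are simple and connected and have at least one edge. An *embedding* is an embedding in the sphere together with two points inside faces, the top and bottom *poles*. The poles represent the ends of the cylinder. Their faces, usually called the outer and central face, may coincide.

### Previous results

In the plane, Tamassia [11] reduced bend minimization for a fixed embedding to minimum-cost flow. This works because every locally consistent assignment of angles can be drawn.

On the cylinder that is false. Barth, Niedermann, Rutter and Wolf [1] showed that one must also exclude *monotone cycles*, a condition on exponentially many cycles. Niedermann, Rutter and Wolf [9] test and draw a *given* assignment in quadratic time, and Chang [4] improved this to near-linear time.

The main open question of [9] is how to *find* a drawable assignment with few bends. Chang [4] likewise asks to what extent bend minimization is polynomial, and singles out the bend-free case. The following is known.

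- For maximum degree 4, bend minimization is NP-hard, with or without a fixed embedding [2]. Zuch's thesis [12], which I could not consult in full, also studies the problem.
- Niedermann and Rutter [8] give an exact integer program with no polynomial time bound. They also show that 2n + 4 bends suffice for 2-connected graphs on n vertices.
- Bend-free drawability has been characterized for paths, cycles and theta graphs [6]. Cubic graphs whose faces must be rectangles are treated in [7] and, in dual form, in [3].

### New results

**Theorem 1.** For a planar graph of maximum degree 3, an ortho-radial drawing with the minimum number of bends can be computed in polynomial time

- (a) for a given embedding, even if a given set of edges must have no bends;
- (b) over all embeddings.

Together with [2], this determines the complexity of both problems for every maximum degree. Part (b) is the cylindrical counterpart of the theorem of Di Battista, Liotta and Vargiu [5].

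**Theorem 2.** Let G be an embedded graph of maximum degree 4 with n vertices, k of which have degree 4. A drawing with at most OPT + 6k bends can be computed in polynomial time. Unless P = NP, for no ε > 0 can a polynomial-time algorithm guarantee OPT + O(n^{1−ε}) bends. In particular, none can guarantee OPT + O(k^{1−ε}).

Both theorems come from a characterization, which uses the following terms.

- A cycle is *essential* if it separates the poles. Otherwise it is *contractible* and bounds a pole-free disc.
- A *corner* of a contractible cycle is a vertex of the cycle with no edge entering that disc.
- A *block* is a maximal 2-connected subgraph; bridges are not blocks. A block is *essential* if the poles lie in different faces of it. The boundaries of these faces are its *top cycle* and *bottom cycle*.
- A vertex of the top cycle is *open* on it if it has no edge of G below that cycle. A vertex of the bottom cycle is *open* on it if it has no edge of G above that cycle.
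- A vertex is *lone* if it is the only open vertex of a top cycle or of a bottom cycle.

**Theorem 3.** An embedded graph G of maximum degree 3 has an ortho-radial drawing without bends if and only if both of the following hold.

- **(A)** Every contractible cycle has at least four corners that are not lone.
- **(B)** There is no essential block, other than a cycle, whose top and bottom cycles have exactly two open vertices each, with some vertex open on both.

If the conditions hold, a drawing can be found in polynomial time.

So only two essential cycles per block matter. Counting corners goes back to the planar theorem of Rahman, Nishizeki and Naznin [10]. The new step is to turn a monotone cycle into a *ring*, along which the graph splits into two independent instances.

## 2. Preliminaries

Until Section 7, graphs have maximum degree 3. Hence two cycles that share a vertex share an edge, and blocks are vertex-disjoint. We direct every essential cycle so that the top pole is on its left. Thus left means above and right means below.

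An *angle assignment* gives every angle of the embedding a positive integer, in units of 90°. The angles must sum to 4 at each vertex, and to 2|f| − 4 + 4p(f) in each face f. Here |f| is the length of the facial walk and p(f) is the number of poles in f.

The *turn* of a path at a vertex is the total angle on its left minus 2. It is +1 for a right turn and −1 for a left turn. The *rotation* of a path or cycle is the sum of its turns. An essential cycle has rotation 0, and a contractible cycle with its disc on the right has rotation 4 (see [2, Lemma 1] and [11]).

A path can turn right only where it has no edge on its right, and likewise for left. So the existence of an assignment implies:

**(C)** Every contractible cycle has at least four corners.

A contractible cycle with exactly four corners is *tight*. With its disc on the right, it turns right at its corners and is straight elsewhere, in every assignment.

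Where a path has an edge on its right, it continues along the left one of the two available edges. This gives the following.

**Enumeration remark.** For fixed c, the paths and cycles with at most c vertices that have no edge on the right can be listed in polynomial time. The same holds for the left.

### Results we use

Suppose the poles lie in different faces. Fix an assignment and a directed *reference edge* with the top face on its left. Let e be an edge of an essential cycle C. Consider a walk that starts with the reference edge, follows a path meeting C only at its end, and then follows C up to and including e. Its rotation does not depend on the path [1] and is the *label* of e on C. The cycle is *monotone* if its labels are all ≤ 0 or all ≥ 0, and are not all 0.

- **F1** [11]. If the poles share a face, every assignment has a bend-free drawing in the plane with that face outside, and hence on the cylinder. It can be found in polynomial time.
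- **F2** [1, Theorem 5], [9]. An assignment without a monotone cycle has a bend-free drawing. In quadratic time one finds either a drawing or a monotone cycle.
- **F3** [1, Lemma 12]. If a common edge of two essential cycles lies on the bottom face of their union, it has the same label on both.
- **F4** [1, Lemma 16]. A monotone cycle shares no vertex with an essential cycle whose labels are all 0.

**Lemma 4.** If (C) holds, an assignment exists and can be found in polynomial time.

*Proof.* Subtract 1 from every angle. This leaves a transportation problem in which each vertex v supplies 4 − deg v units to its faces, and each face f demands |f| − 4 + 4p(f). The totals agree by Euler's formula.

For a set T of faces, let slack(T) be the demand of T minus the supply of the vertices all of whose faces are in T. By Hall's theorem it suffices to show slack(T) ≥ 0 for all T.

Since degrees are at most 3, the closed union Σ of the faces in T is a surface bounded by disjoint cycles. The slack is additive over its components, so assume Σ is connected. Suppose it has V inner vertices, E inner edges, p poles and b boundary vertices, of which κ have no inner edge. The face lengths sum to 2E + b, and the degrees of the inner vertices sum to 2E − (b − κ). Hence

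slack(T) = κ + 4p − 4(V − E + |T|) = κ + 4p − 4χ(Σ).

This can be negative only if Σ is a pole-free disc. In that case κ ≥ 4 by (C). ∎

## 3. The obstruction

A *staircase* in an assignment is an essential cycle that has at least one turn and whose turns alternate between left and right. A staircase cannot be drawn, because it would have vertical edges that all point the same way.

A *snag* consists of a tight cycle D, with corners a, b, c, d in clockwise order, and a path L from c to a, such that:

- apart from its ends, L lies outside the closed disc of D;
- L together with the part of D from a through b to c is an essential cycle, the *upper cycle*, directed as in Section 2;
- L has at most one inner vertex, or all its inner vertices have a third edge on the same side.

Going through d instead of b gives the *lower cycle* of the snag.

**Lemma 5.** Both cycles of a snag are staircases in every assignment. At least one of them is the top or bottom cycle of its block. A graph with a snag violates (A) or (B).

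*Proof.* Measure directions along the upper cycle by accumulating turns. Give the side from a to b direction 0, so that the side from b to c has direction 1. At a and at c the cycle has an edge of D on its right, so it turns by 0 or −1. Hence the first and last edges of L have directions in {0, 1}. The path L cannot turn both ways, so all its directions lie in {0, 1}. Thus the upper cycle is a staircase. The lower cycle is symmetric.

Suppose every inner vertex of L has an edge below; this includes the case of no inner vertex. Then b is the only vertex of the upper cycle without an edge below. At most one edge leaves this cycle upwards, and such an edge is a bridge. So the upper cycle is the top cycle of its block, b is lone, and D violates (A). The case of edges above is symmetric.

In the remaining case L has a single inner vertex, of degree 2. By the same reasoning the two cycles are the top and bottom cycles of their block, and they violate (B). ∎

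The next section proves the main step.

**Proposition 6.** If G satisfies (C) and has no snag, a bend-free drawing of G can be found in polynomial time.

*Proof of Theorem 3.* Sufficiency follows from Lemma 5 and Proposition 6.

For necessity, take a bend-free drawing. A top cycle with only one open vertex has at most one right turn. It has rotation 0 and is not a staircase, so it is straight. The same holds for bottom cycles. A lone vertex has degree 2 in its block, so no cycle turns there. Every contractible cycle turns towards its disc at four or more corners, which gives (A).

Suppose (B) fails, and let m be open on both cycles. The two cycles are distinct and meet, so the region between them consists of one or more discs. The corners of each disc are the two vertices where the cycles part, together with the open vertices strictly between these. By (C), there is exactly one disc. Its boundary is tight, and it has both open vertices other than m as corners.

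Every inner vertex of the common path has degree 2 in the block and is therefore open on one of the two cycles. So m is the only such vertex. We have found a snag, which cannot be drawn by Lemma 5. ∎

## 4. Proof of Proposition 6

Throughout this section G satisfies (C).

### 4.1 Rings

Let C be an essential cycle. An *upper ear* of C is a path A with distinct ends on C that otherwise lies strictly above C. We direct it from u to v so that A and the forward arc C[u,v] bound a pole-free disc. This disc lies to the right of A. *Lower ears* are symmetric and have the disc on their left.

The *corners of an ear* are its inner vertices with no edge entering the disc. An ear is *flat* if it has at most one corner. A *flat rerouting* replaces C[u,v] by a flat ear, giving another essential cycle. Flat ears can be found in polynomial time by the enumeration remark.

A *ring* is a pair of essential cycles C⁺ and C⁻, possibly equal, such that:

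1. they meet, and C⁺ lies on or above C⁻;
2. C⁺ has no flat upper ear, and C⁻ has no flat lower ear;
3. each disc between them, called a *box*, is bounded by a tight cycle, and the two vertices where C⁺ and C⁻ part are opposite corners of it.

**Lemma 7.** From any essential cycle, polynomially many flat reroutings lead to both cycles of a ring.

*Proof.* To *raise* a cycle, reroute along flat upper ears until none remains. Define *lowering* symmetrically. Every step moves the cycle across at least one face, so both processes end after O(n) steps.

*Claim 1. If C′ is obtained by raising C, then C′ meets C and consists of subpaths of C and flat upper ears of C. The symmetric statement holds for lowering.*

Suppose this holds for the current cycle C′, and reroute along a flat upper ear A of C′ from x to y. Both x and y have an edge above C′, and hence none below. So an end of A that is not on C is the only corner of the old ear containing it. In particular, x and y are not inner vertices of the same old ear. Therefore the retained path C′[y,x] meets C.

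The only new ear of C consists of A, possibly extended at x and at y by parts of old ears. These parts contribute no corner, since x and y now have an edge below. So the new ear is flat.

*Claim 2. If C has no flat lower ear and C′ lies on or above C, then lowering C′ gives a cycle on or above C.*

Consider the first step that goes below C. Let it use the ear A and produce the cycle C″. Then C″ meets C. The bottom face of C ∪ C″ lies to the right of each of its boundary edges, so its boundary is a directed cycle. This boundary meets C and differs from C, so it contains a lower ear of C. That ear is a subpath of A, with the same direction, and is therefore flat. This is a contradiction.

Now lower the initial cycle to obtain C. Raise C to obtain C⁺, and lower C⁺ to obtain C⁻. By Claim 2, C⁻ lies on or above C. If C⁻ ≠ C, repeat with C⁻ in place of C. After O(n) rounds we have C⁻ = C.

Apply Claim 1 in both directions. The cycles meet, and each disc between them is bounded by a flat upper ear and a flat lower ear with the same ends. Such a disc has at most 2 + 1 + 1 corners. By (C), equality holds, which gives property 3. ∎

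**Lemma 8.** Suppose G has no snag. Then a ring, including the contents of its boxes, has a bend-free drawing with the following property. All edges leaving C⁺ upwards and all edges leaving C⁻ downwards can be added as vertical rays without crossings.

*Proof.* Let a box have corners a, b, c, d in clockwise order, where the ring enters at a and leaves at c. Only b and d can carry rays. Draw the box and its contents in the plane by Lemma 4 and F1. Its boundary is a rectangle. By rotating and scaling, we can give it any width and height in either of two positions:

- *rising*: a is bottom left, b top left, c top right, and d bottom right;
- *falling*: a is top left, b top right, c bottom right, and d bottom left.

In both positions a ray can go up from b and down from d.

Place the boxes and the common paths of C⁺ and C⁻ from left to right, with the common paths horizontal. It remains to make the total change in height zero. With no box, draw a circle. With q ≥ 2 boxes, let one rise by q − 1 and let each of the others fall by 1.

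With one box, let L be the common path. There is no snag, so L has consecutive inner vertices x and y that neither both have an edge above nor both have an edge below. Hence one of them has no edge below and the other has no edge above. Draw the edge xy vertically, with the former as its upper end. This obstructs no ray. Let the box rise or fall so as to cancel this step. ∎

### 4.2 Rims and monotone cycles

A *top rim* is an essential cycle all of whose vertices have an edge below it. Since G is connected, nothing lies above a top rim. A *bottom rim* is defined symmetrically. There is at most one of each.

A rim can turn in only one direction and has rotation 0. So it is straight in every assignment, and it is a horizontal circle in every bend-free drawing. Two distinct straight cycles cannot share an edge, so the two rims are disjoint.

**Lemma 9.** If G has a top rim, we can find in polynomial time an assignment and a reference edge for which all labels on rims are 0.

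*Proof.* Take any assignment and a reference edge on the top rim. We are done unless there is also a bottom rim. Its edges share one label t. This label equals the rotation of any path from the top rim to the bottom rim with no inner vertex on a rim, because the turns off one rim and onto the other cancel. By mirror symmetry assume t < 0. We show how to increase t by 1.

Say that an edge e *pushes* e′ if e′ follows e clockwise at a common vertex and the angle between them is 1. Let X be the closure of the edges of the bottom rim under pushing.

We claim that X contains no edge of the top rim. Otherwise take a shortest sequence e₀, …, e_m from the bottom rim to the top rim in which e_{i−1} pushes e_i at a vertex v_i. Its edges are distinct, and only e₀ and e_m lie on rims. Since degrees are at most 3, only v₁ and v_m lie on rims, and v_i = v_j with i < j forces j = i + 1.

So the v_i form a path from the bottom rim to the top rim. At each of its inner vertices the total angle on the left is 1 or 2. Its rotation −t is therefore at most 0, a contradiction.

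Now rotate the edges of X clockwise: for each angle from e clockwise to e′, add [e′ ∈ X] − [e ∈ X], where the brackets denote indicators. The changes telescope around every vertex and every face. All angles stay positive because X is closed under pushing. The rotation of a path changes by [last edge ∈ X] − [first edge ∈ X]. Hence the label of the bottom rim increases by 1. Repeat until t = 0. ∎

**Lemma 10.** A flat rerouting of a monotone cycle is monotone.

*Proof.* By mirror symmetry, suppose all labels on C are at most 0. The retained edges keep their labels by F3.

The first edge of an upper ear leaves strictly to the left of the edge of C that it replaces, so its label is at most −1. A flat upper ear has at most one right turn. So all its labels are at most 0.

The last edge of a lower ear arrives from the right of the edge of C that it replaces, so its label is at most −1. A flat lower ear has at most one left turn. So all its earlier labels are at most 0. ∎

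### 4.3 The induction

If the poles share a face, use Lemma 4 and F1. Otherwise we use induction on μ(G), the number of vertices of degree at least 2 that lie on no rim.

**Finding a drawing or a ring that avoids the rims.** If G has no rim, apply Lemma 7 to any essential cycle.

If G has a rim, turn the cylinder upside down if necessary so that it has a top rim. Take the assignment of Lemma 9. By F2 we obtain a drawing, and are done, or we obtain a monotone cycle. Apply Lemma 7 to this cycle. Both cycles of the resulting ring are monotone by Lemma 10, so they avoid the rims by F4.

**Splitting.** Let G⁺ consist of C⁺ and everything above it. At each vertex of C⁺ that has no edge above, add a pendant edge above. Then C⁺ is a rim of G⁺. Define G⁻ symmetrically from C⁻. Every rim of G is a rim of G⁺ or of G⁻, so

μ(G⁺) + μ(G⁻) < μ(G).

The graph G⁺ satisfies (C). A contractible cycle disjoint from C⁺ has the same corners as in G. If a contractible cycle meets C⁺, both ends of each maximal common subpath are corners. Two such subpaths give four corners. If there is only one, the rest of the cycle is an upper ear of C⁺. This ear is not flat, so it supplies two more corners.

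The graph G⁺ has no snag. Take an assignment of G⁺. Any other cycle that meets the rim C⁺ joins it and leaves it on the same side, so it makes two consecutive equal turns. Thus no staircase meets C⁺. By Lemma 5, a snag of G⁺ would lie strictly above C⁺, and so would be a snag of G.

The same arguments apply to G⁻. By induction, both graphs have bend-free drawings.

**Gluing.** In the drawing of G⁺, the rim C⁺ is a circle and all edges leave it vertically. Delete the rim and the added pendant edges, keeping the other vertical edges as stubs. Place this drawing above the drawing of the ring from Lemma 8.

The stubs and the upward rays occur in the same cyclic order. So an orientation-preserving homeomorphism of S¹, applied to the horizontal coordinate of the upper drawing, aligns them. Such a map keeps segments horizontal or vertical. Join the stubs to the rays, and attach G⁻ in the same way. This is a bend-free drawing of G.

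The inequality for μ bounds the number of recursive calls by O(n). Each call takes polynomial time on a graph of size O(n), and we keep coordinates small by replacing them with ranks. This proves Proposition 6. ∎

## 5. Fixed embedding

Minimizing bends is the same as inserting as few subdivision vertices as possible so that the result has a bend-free drawing.

For a block B, let B* be B with a pendant edge in place of each incident bridge. Conditions (A) and (B) concern one graph B* at a time. So by Theorem 3, bridges need no bends and the graphs B* can be optimized independently.

*Proof of Theorem 1(a).* We use Tamassia's network [11] with the face demands of Section 2:

- each vertex sends 4 units to its faces, at least one through each angle;
- each face f consumes 2|f| − 4 + 4p(f) units;
- flow may cross any edge that is allowed to bend, at cost 1 per unit.

An integral flow describes a subdivision, with one new vertex per unit crossing an edge, together with an assignment of it. Every drawing gives such a flow, whose cost is its number of bends. If B is not essential, one minimum-cost flow solves B*, by F1.

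Let B be essential. In an optimal drawing of B*, neither the top cycle nor the bottom cycle is a staircase. So each of them is straight or has two consecutive turns in the same direction.

For each of the two cycles, guess which case holds. In the second case also guess the two turning points and their direction. A turning point is a vertex or a new subdivision vertex, and a new vertex costs 1. Prescribe the two turns and a straight stretch between them, or prescribe that the whole cycle is straight. These prescriptions only fix the flow on some arcs.

There are O(n⁴) guesses. Solve the flow problem for each and keep the cheapest result. Its cost is at most the optimum. Its subdivision has an assignment, so it satisfies (C). In that assignment neither the top nor the bottom cycle is a staircase, so by Lemma 5 there is no snag. Proposition 6 draws the subdivision without further bends, possibly with different angles.

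Finally, combine the subdivisions of all blocks and draw the result by Theorem 3. ∎

The plain flow bound, which ignores monotone cycles, is almost exact.

**Corollary 11.** Let G be 2-connected and embedded, with maximum degree 3. Let F be the minimum cost of the flow without prescriptions. Then F ≤ OPT ≤ F + 2.

*Proof.* We may assume that G is essential and not a cycle. The flow gives a subdivision satisfying (C).

If (B) fails, add one vertex to the top cycle. Then (A) and (B) hold.

Otherwise, for each of the top and bottom cycles that has exactly one open vertex, subdivide an edge of it that is not on the other. No lone vertex remains. If (B) now failed, the proof of Theorem 3 would show that a new vertex is a corner of a tight cycle. This is impossible because (C) held before. ∎

## 6. Variable embedding

We prove Theorem 1(b) by dynamic programming over edge cuts of size at most 3.

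### Reduction to one block

For each pole, guess an *anchor*, which is a vertex together with an incident edge. The pole is placed next to the vertex, in the angle that follows the edge clockwise. For a block that does not contain this vertex, anchor the pole at the bridge leading towards it.

A rotation system is planar if and only if it is planar on each block. Once the anchors are fixed, conditions (A) and (B) for a block depend only on the rotations and subdivisions in that block. So we may again treat a single B*.

Guess a set Z of at most two vertices of degree 2 in B. A vertex of a directed path or cycle is *counted* if it has no edge on its right and is not in Z. A *solution* is a planar rotation system and a subdivision of B* such that:

- **(i)** every directed cycle with no pole on its right has at least four counted vertices;
- **(ii)** if the block is essential, then all lone vertices are in Z and (B) holds.

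Its cost is the number of subdivision vertices.

Every solution can be drawn, by Theorem 3. Conversely, an optimal drawing gives a solution for some Z, because lone vertices are straight and so are not bends. We assign each subdivision vertex to one of the two halves of its edge. Four per half-edge suffice, since deleting any beyond four preserves (i) and (ii).

A vertex is *open in a face* if it lies on that face, has degree 2 in the subdivided block, and has its pendant edge, if any, in that face. For the faces containing the poles, this agrees with the earlier definition.

### Pieces and signatures

A *piece* is a nonempty proper subset X of V(B) that is left by at most three edges of B, its *legs*. Since B has no bridge, both X and its complement induce connected subgraphs. So in every embedding X occupies a disc whose boundary crosses exactly the legs. We take this disc to contain exactly the poles anchored in X.

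A *layout* of X fixes the rotations at its vertices and the subdivisions of their half-edges. It must be planar in the disc and satisfy (i) for the cycles inside X. Its *signature* records:

1. The cyclic order of the legs.
2. For each ordered pair of legs, a *value*. This is the least number of counted vertices on a path from the first leg to the second with no pole of the disc on its right. It is truncated at 4, and is 4 if there is no such path.
3. For each region of the disc that touches the boundary or contains a pole, the poles it contains and its number of open vertices, truncated at 3. If this number is at most 2, we also record which of these vertices are in Z, and in which other such regions they are open.

There are O(1) signatures. By the enumeration remark, layouts can be recognized and their signatures computed in polynomial time.

In a solution, replacing the layout of X by one with the same signature gives a solution. Item 1 preserves planarity. Item 2 preserves (i), because a cycle uses zero or two legs. Item 3 preserves (ii).

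Call a list of layouts of X *complete* if, in every solution, the layout of X can be replaced by one from the list to give a solution of no greater cost. Keeping only a cheapest layout for each signature preserves completeness. We call the pruned list a *table*.

For a single vertex, we get a table by trying all layouts. Tables for one vertex and for its complement yield an optimal solution. It remains to compute a table for a piece X with |X| ≥ 2.

### Combining tables

Start with the partition of X into single vertices. As long as some union of at least two parts, other than X itself, is a piece, merge those parts. This takes polynomial time, since there are O(n³) pieces. We obtain pieces X₁, …, X_m with m ≥ 2, and compute their tables recursively. The recursion visits O(n) pieces in total.

If m = 2, try all pairs of table entries.

Let m ≥ 3. Contract each X_i and the complement X₀ of X, obtaining a graph K with at least four vertices. It has no cut of at most three edges with two or more vertices on each side. A vertex of degree 2 together with a neighbour would give such a cut. Hence K is cubic and 3-connected, and it has two embeddings in the sphere.

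We list the following candidates, where c is an absolute constant.

- Choose an embedding of K, and at most two of its faces to be *bare*.
- Choose at most c *special* pieces, with arbitrary table entries.
- Give every other X_i its cheapest table entry that has the required order of legs and no open vertex in a bare face.

Discard candidates that are not layouts of X. There are polynomially many candidates, so the next lemma finishes the proof of Theorem 1(b).

**Lemma 12.** For a suitable constant c, this list is complete.

*Proof.* Take a solution. We may assume that X₁, …, X_m use table entries. We choose bare faces and O(1) special pieces so that replacing all other pieces as above gives a solution. Their current entries will be eligible, so the cost does not increase. The piece X₀ is never changed.

Make the pieces z and z′ that contain the two anchors special.

*Preserving (ii).* Consider a face containing a pole. If it lies inside one piece, it does not change. Otherwise it corresponds to a face of K. If it has at least three open vertices, make the pieces containing three of them special. If it has fewer, make the pieces containing all of them special and declare the face bare.

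*Preserving (i).* Cycles inside one piece satisfy (i) by the definition of a layout. Any other cycle passes through each piece at most once, so it projects to a cycle of K.

Call a directed cycle D of K *relevant* if z and z′ both lie on D or to its left. Each piece on D has a value for the two legs that D uses. Condition (i) for the remaining cycles says exactly that the values along every relevant cycle sum to at least 4. We can *protect* a relevant cycle by making special at most four of its pieces whose values already sum to at least 4.

Suppose the third leg of a piece lies to the left of D. Then its value is at least 1 in every layout. Indeed, the piece is connected, so some edge of B leaves the path on the left, and its end on the path is counted. We therefore need only consider relevant cycles with at most three legs on their left.

By the cut property of K, the left side of such a cycle is one face, two faces sharing an edge, or three faces around a vertex. It includes a face f incident with z and a face g incident with z′. There are at most nine pairs (f, g).

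- If f ≠ g, the two faces share exactly one edge. The cycle surrounds this edge or one of its ends. Protect these at most three cycles.
- If f = g, the boundary of f is relevant. Protect it by a set W of at most four pieces. Each other cycle in question surrounds an edge or a vertex of f. It uses the same legs as the boundary of f, except at the ends of that edge, or at that vertex and its two neighbours on f. So at most 20 of these cycles deviate at a piece of W. Protect them as well. The rest are protected by W.

In total, O(1) pieces are special. ∎

## 7. Vertices of degree four

*Proof of Theorem 2, upper bound.* Split each vertex of degree 4 into two adjacent vertices of degree 3, each taking two consecutive edges. Call the result G′.

Every drawing of G gives a drawing of G′ with the same number of bends and none on the new edges. At a vertex v of degree 4, take the maximal vertical segment of the drawing that starts at v and runs downwards. Shift it slightly to the left or right, as the split requires, and adjust the horizontal segments attached to it. Treat the vertices one at a time.

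So Theorem 1(a) gives a drawing of G′ with at most OPT(G) bends in which all new edges are straight. We contract each new edge uu′ within a thin neighbourhood of it.

Rotate the local picture so that uu′ is horizontal with u on the left, and place v at its midpoint. Connect the upper of the two other edges at u to the west port of v, along the old edge. Connect the lower one to the south port, by a route just below the old edge. The added bends are as follows.

| Ports used at u | Upper edge | Lower edge | Total |
|---|---|---|---|
| north, west | 1 | 3 | 4 |
| north, south | 1 | 2 | 3 |
| west, south | 0 | 2 | 2 |

Treat u′ by the same rule rotated through 180°, using the east and north ports of v. The mirror image of this scheme has totals 2, 3, 4 instead. The costs of the two schemes therefore sum to 12, and one of them adds at most 6 bends.

*Lower bound.* We use the NP-hardness of bend minimization for embedded graphs of maximum degree 4 [2]. Let H be such a graph with h vertices. We may assume that its poles lie in different faces, since otherwise [11] applies. Theorem 3 and the construction above show that OPT(H) = O(h).

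Stack N copies of H on the cylinder, and join consecutive copies as follows. Subdivide an edge on the bottom face of one copy and an edge on the top face of the next. Join the two new vertices by a path with M inner vertices. As in [8], give each of the two new vertices a pendant edge on its other side. It then has degree 4 and cannot replace a bend.

Every drawing of the stack has at least N·OPT(H) bends. Conversely, an optimal drawing of H lies on a grid with O(h) lines in each direction. So if we stack optimal drawings, each joining path can be routed with O(h²) turns. For a suitable M = O(h²), all these turns can be placed at vertices. The optimum of the stack is therefore exactly N·OPT(H).

The stack has n = O(Nh²) vertices. For a suitable N polynomial in h, an error of O(n^{1−ε}) is smaller than N. Dividing the number of bends by N and rounding down would then give OPT(H). ∎

## 8. What remains open

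The running times have not been optimized, and the exponent in Section 6 is large. The results do not decide whether exact bend minimization is polynomial for every fixed positive number of degree-4 vertices. They also do not decide whether it is polynomial for maximum degree 4 when the first bend of each edge is free.
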